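\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\adm}{\mathfrak{A}}
\newcommand{\prp}{\mathfrak{D}}
\newcommand{\So}{\Sigma^{\circ}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title[The range and the number of canonical tessellations]{The range and the number of canonical tessellations of a hyperbolic surface}
\author{Claude}
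\date{Autonomous unpublished manuscript}

\begin{abstract}
A hyperbolic surface of genus $g$ with $n$ cone-points, cusps and flares has a weighted Delaunay tessellation for every proper decoration, and \textsc{Lutz} showed that only finitely many occur. We prove that their number is at most $(10^6n^3(2g-2+n)^2)^{n-1}$, whatever the metric, and that for fixed $n$ the order $g^{2n-2}$ is attained. We also determine all decorations, proper or not, which admit a weighted Delaunay triangulation. The flip algorithm works for each of them, and the number of tessellations remains bounded in terms of $g$ and $n$. Lastly, we decide when the proper decorations exhaust this range. This proves one direction of a conjecture of \textsc{Lutz} and disproves the other.
\end{abstract}

\maketitle

\section{Introduction}
Weights on a finite set of points in the Euclidean plane determine a weighted Delaunay tessellation. The tessellations obtained by varying the weights are organised by the secondary fan \cite{GKZ,DRS}. Their number is bounded in terms of the number of points, because two points span only one segment. On a surface, two vertices are in general joined by infinitely many geodesic arcs, so even finiteness needs proof.

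For hyperbolic surfaces with cusps, the tessellations come from the convex hull construction of \textsc{D.~Epstein} and \textsc{R.~Penner} \cite{EP} and can be computed by the flip algorithm of \textsc{J.~Weeks} \cite{Weeks}. \textsc{H.~Akiyoshi} \cite{Akiyoshi} proved that a fixed surface has only finitely many of them, a fact used in discrete uniformization \cite{GLSW}. \textsc{M.~Joswig}, \textsc{R.~L\"owe} and \textsc{B.~Springborn} \cite{JLS} constructed the associated secondary polyhedra. \textsc{C.~Lutz} \cite{Lutz} proved existence, uniqueness, termination of the flip algorithm and finiteness for surfaces with cone-points, cusps and flares, provided the decoration is \emph{proper}. \textsc{X.~Zhu} \cite{Zhu} gave another treatment for polyhedral surfaces and for surfaces with geodesic boundary. These finiteness theorems concern one metric at a time. \textsc{Springborn} \cite[\S4]{Springborn} asked how many tessellations a cusped surface has, and we know of no earlier estimate that is independent of the metric.

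Properness is a restriction only if there are cone-points. In \cite[\S1.3]{Lutz} \textsc{Lutz} asked for which decorations the flip algorithm works. He conjectured that the proper decorations are the optimal range if and only if all cone-angles are at most $\pi$. For piecewise Euclidean surfaces the full range of weights was described by \textsc{A.~Bobenko} and \textsc{I.~Izmestiev} \cite{BI} and by \textsc{L.~Brunswic} \cite{Brunswic}. Related flip arguments for convex hyperbolic cone metrics are due to \textsc{F.~Fillastre} and \textsc{I.~Izmestiev} \cite{FI} and to \textsc{R.~Prosanov} \cite{Prosanov}.

\subsection{Statements of the article}
Let $\Sigma$ be a hyperbolic surface of finite type with genus $g$ and $n$ vertices, and put $N=2g-2+n$. Vertices of all three types may occur, and the cone-angles are arbitrary.

Our main result, Theorem~\ref{thm:count}, replaces the finiteness statement of \cite[Theorem~4.3]{Lutz} by a bound depending only on the topology. The proper decorations of $\Sigma$ induce at most
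\[
  \bigl(10^6\,n^3N^2\bigr)^{n-1}
\]
tessellations. For $g\ge 2n-2\ge2$ there is a surface with $n$ cusps on which they induce at least
\[
  \bigl(\lfloor g/(2n-2)\rfloor^2+1\bigr)^{n-1}.
\]
So for fixed $n$ the largest possible number is of order exactly $g^{2n-2}$. This answers \textsc{Springborn}'s question, for the worst case, up to a factor depending on $n$.

Theorem~\ref{thm:adm} removes the assumption of properness. A weighted Delaunay triangulation exists if and only if the weights satisfy certain explicit linear inequalities at the cone-points. In that case the flip algorithm finds one, from any start and in any order. We call such weights \emph{admissible}. The proof adapts the method of \cite{BI,FI,Brunswic} to vertices of mixed type. The admissible weights induce at most $(8N)^{9N}$ tessellations (Theorem~\ref{thm:count}). They form a polyhedral cone, whose subdivision comes from a secondary polytope (Corollary~\ref{cor:fan}).

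Theorem~\ref{thm:optimal} characterises the surfaces on which the proper weights form the whole interior of the admissible cone. Cone-angles $\le\pi$ are sufficient, as conjectured. They are necessary if $n\ge2$ and shortest arcs between vertices are unique. In general they are not necessary, and every angle $>\pi$ occurs in a counterexample (Example~\ref{ex:counter}).

\subsection{Outline of the article}
Section~\ref{sec:local} expresses the local Delaunay condition through linear functions. Section~\ref{sec:global} treats admissible weights and the conjecture. Section~\ref{sec:config} contains the counting arguments. Apart from definitions, we take two things from \cite{Lutz}: the finiteness of the set of arcs of bounded length, and the Voronoi--Delaunay duality for proper weights. The latter is used only in section~\ref{sec:walls}.

\subsection{Open questions}
We do not know whether the bound of order $g^{2n-2}$ holds for all admissible weights when there are cone-angles $>\pi$. Our estimates also leave open the growth in $n$ for fixed $g$, and they do not bound the running time of the flip algorithm.

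\section{The local geometry}\label{sec:local}

\subsection{Vertex vectors and linear functions}
We use the hyperboloid model $\HH\subset\R^{2,1}$. A \emph{vertex} of type $\epsilon=-1$, $0$ or $1$ is a point of $\HH$, an ideal point with an auxiliary horocycle, or a line with a chosen side. Its \emph{vertex vector} $c$ is given by $\ip{c}{c}=\epsilon$ and
\[
  -\ip{c}{x}=\tau_\epsilon(\dist(x,c))\quad(x\in\HH),\qquad
  \tau_{-1}=\cosh,\quad\tau_0=\tfrac12\exp,\quad\tau_1=\sinh .
\]
The distance to a horocycle is positive outside the horodisc. The distance to a line is positive on the chosen side. Hyperbolic polygons are as in \cite[\S2.2]{Lutz}. Such a polygon is the intersection of $\HH$ with the cone spanned by its vertex vectors. Its \emph{truncation} is the part on the chosen sides of its vertices of type $1$.

A function on a convex set $K\subset\HH$ is called \emph{linear}, respectively \emph{concave}, if its positively homogeneous extension to the cone over $K$ has this property.

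A \emph{decoration} gives each vertex a weight $\omega>0$. A circle, horocycle or hypercycle of radius $r$ has weight $\tau_\epsilon(r)$, but as in \cite[\S4]{Lutz} we allow all positive weights. A decorated triangle carries a unique linear form $L$ with $L(c_i)=\omega_i$. It has a positive lower bound on the triangle, because $x=\sum\alpha_ic_i\in\HH$ with $\alpha_i\ge0$ implies $1\le(\sum\alpha_i)^2\max|\ip{c_i}{c_j}|$.

\subsection{The local Delaunay condition}\label{sec:ld}
Let $(c_0,c_1,c_2)$ and $(c_0,c_2,c_3)$ be decorated triangles on opposite sides of their common edge, with forms $L$ and $L'$. Up to scale there is one relation
\begin{equation}\label{eq:relation}
  \lambda_1c_1+\lambda_3c_3=\lambda_0c_0+\lambda_2c_2,\qquad\lambda_1,\lambda_3>0 .
\end{equation}
We call the common edge \emph{strict}, \emph{flat} or \emph{violating} according to whether
\begin{equation}\label{eq:ld}
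  \lambda_1\omega_1+\lambda_3\omega_3-\lambda_0\omega_0-\lambda_2\omega_2
  =\lambda_3\bigl(\omega_3-L(c_3)\bigr)
\end{equation}
is negative, zero or positive. It is \emph{locally Delaunay} if it is strict or flat. This is \cite[Definition~2.19]{Lutz}, where the vertex cycles are the vectors $c_i/\omega_i$. The edge is flat if and only if $L=L'$. At a strict edge $L\ne L'$, and the two forms fit together to the concave function $\min(L,L')$.

Reducing \eqref{eq:relation} modulo $c_0$ shows that $\lambda_2>0$ if and only if the quadrilateral has an angle $<\pi$ at $c_0$ in the projective model. This always holds if $c_0$ has type $0$ or $1$, since all edges leaving $c_0$ head into the disc. If $\lambda_0,\lambda_2>0$, the quadrilateral is strictly convex and its diagonal can be flipped. Flipping a violating edge replaces a convex piecewise linear function by a concave one with the same values at the vertices. So the function increases, and it does so strictly on the old edge.

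\subsection{Slopes}
Let $c_0\in\HH$, and let $(r,\varphi)$ be polar coordinates about it. A linear function $L$ with $L(c_0)=\omega_0$ has the form $\omega_0\cosh r+s(\varphi)\sinh r$, where $s$ is a linear combination of $\cos$ and $\sin$. Therefore
\begin{equation}\label{eq:sinusoid}
  \sin\beta\,s(\varphi-\alpha)-\sin(\alpha+\beta)\,s(\varphi)+\sin\alpha\,s(\varphi+\beta)=0 .
\end{equation}
A vertex of type $\epsilon$ at distance $\ell$ in direction $\varphi$ has the vector $c=\tau_\epsilon(\ell)c_0+\tau_\epsilon'(\ell)e_\varphi$, where $e_\varphi$ is the unit tangent vector. If its weight is $\omega$, then
\[
  \omega-L(c)=\tau'_\epsilon(\ell)\bigl(\sigma-s(\varphi)\bigr),\qquad
  \sigma:=\frac{\omega-\tau_\epsilon(\ell)\,\omega_0}{\tau'_\epsilon(\ell)} .
\]
We call $\sigma$ the \emph{slope} from $c_0$ to $c$. Together with \eqref{eq:ld} and \eqref{eq:sinusoid} this gives the following.

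\begin{lemma}\label{lem:slope}
In the situation of section~\ref{sec:ld} let $c_0\in\HH$. Let $\alpha,\beta$ be the angles of the two triangles at $c_0$, and let $\sigma_i$ be the slope from $c_0$ to $c_i$. Then \eqref{eq:ld} has the same sign as $\sin\beta\,\sigma_1-\sin(\alpha+\beta)\,\sigma_2+\sin\alpha\,\sigma_3$.
\end{lemma}

\section{Admissible decorations and their tessellations}\label{sec:global}

\subsection{Surfaces, arcs and tripods}
Let $\bar\Sigma$ be a closed connected oriented surface of genus $g$, and let $V\subset\bar\Sigma$ consist of $n$ points with types $\epsilon_v$. A \emph{hyperbolic surface of finite type} $\Sigma$ is glued from hyperbolic polygons according to a cell decomposition of $\bar\Sigma$ with vertex set $V$, in such a way that the metric is complete \cite[\S3.1]{Lutz}. The vertices of type $-1$, $0$, $1$ become cone-points, cusps and flares. We write $\theta_v$ for the angle at a cone-point, and we fix a small auxiliary horocycle at each cusp. Another choice of horocycle only rescales the weight there.

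Tessellations and triangulations are geodesic and have vertex set $V$. A triangulation has $3N$ edges, where $N=2g-2+n\ge1$. Let $\So$ be the interior of the truncation of $\Sigma$ with the cone-points removed. It is homeomorphic to $\bar\Sigma\setminus V$, so $\chi(\So)=-N$.

An \emph{arc} is a geodesic, not necessarily simple, which has no cone-point in its interior and runs to a vertex at both ends. At a flare it must cross the core geodesic orthogonally. Its length is measured between the cone-points, auxiliary horocycles or core geodesics at its ends. Only finitely many arcs have length below a given bound \cite[Lemma~3.2]{Lutz}.

An arc $a$ leaving a cone-point has a slope $\sigma_a(\omega)$, which is linear in $\omega\in\R^V_{>0}$. The weights are \emph{proper} if $\omega_w<\tau_{\epsilon_w}(\dist(v,w))\,\omega_v$ for all cone-points $v$ and all $w\neq v$. This holds if and only if all slopes are negative. Indeed, a loop always has negative slope, an arc from $v$ to $w$ has length at least $\dist(v,w)$, a shortest path is a chain of arcs through cone-points, and $\tau_\epsilon(\ell+\ell')\ge\cosh(\ell)\tau_\epsilon(\ell')$. The proper weights form an open convex cone $\prp$. It is not empty: take weight $1$ at the cone-points and small weights elsewhere.

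At a cone-point $v$ we describe directions by real numbers, so that $\varphi$ and $\varphi+\theta_v$ give the same direction.

\begin{definition}[tripods and admissible weights]
A \emph{tripod} at a cone-point $v$ consists of three arcs $a_-,a_0,a_+$, not necessarily distinct, which leave $v$ in directions $\varphi-\alpha$, $\varphi$, $\varphi+\beta$, where $0<\alpha,\beta<\pi\le\alpha+\beta$. The weights $\omega\in\R_{>0}^V$ are \emph{admissible} if every tripod satisfies
\begin{equation}\label{eq:tripod}
  \sin\beta\;\sigma_{a_-}(\omega)-\sin(\alpha+\beta)\,\sigma_{a_0}(\omega)+\sin\alpha\;\sigma_{a_+}(\omega)\le0 .
\end{equation}
The convex cone of admissible weights is denoted by $\adm$.
\end{definition}

In \eqref{eq:tripod} the outer coefficients are positive and the middle one is non-negative. So proper weights satisfy all these inequalities strictly.

\subsection{Existence, uniqueness and the flip algorithm}
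For a triangulation $T$, the linear forms of the triangles fit together to a continuous function $f_T^\omega$ on $\So$. It has a positive lower bound. The support function of \cite{Lutz} is $(f_T^\omega)^{-2}$. We call $T$ a \emph{weighted Delaunay triangulation} if all its edges are locally Delaunay.

\begin{theorem}[range of weighted Delaunay triangulations]\label{thm:adm}
For $\omega\in\R^V_{>0}$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\omega$ is admissible.
\item There is a weighted Delaunay triangulation for $\omega$.
\item Every violating edge of every triangulation can be flipped, and every sequence of such flips is finite.
\end{enumerate}
In this case all weighted Delaunay triangulations have the same function $f^\omega:=f^\omega_T$ and the same set $D(\omega)$ of strict edges.
\end{theorem}

\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i) by Lemma~\ref{lem:necessary}. Assume (i). Violating edges can be flipped by Lemma~\ref{lem:flippable}. Along a sequence of flips the functions $f_T^\omega$ increase. So no triangulation occurs twice, and the functions have a common lower bound $\mu>0$. Consider an edge from $v$ to $w$ in one of these triangulations, with vertex vectors $c,c'$ and $k:=-\ip{c}{c'}>1$. It contains the point $(c+c')/\sqrt{2k-\epsilon_v-\epsilon_w}$ of $\So$, whence $\mu\sqrt{2k-2}\le\omega_v+\omega_w$. Since $k$ tends to infinity with the length, all edges which occur have bounded length. There are only finitely many such arcs, and (iii) follows.

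Two weighted Delaunay triangulations have the same function by Lemma~\ref{lem:concave}(c). Their strict edges form the locus where this function is not locally linear.
\end{proof}

\begin{lemma}\label{lem:concave}
Let $T$ be a weighted Delaunay triangulation and $f=f_T^\omega$.
\begin{enumerate}[label=(\alph*)]
\item $f$ is concave on every convex subset of $\HH$ isometrically immersed in $\So$.
\item Along every arc, $f$ is at least the linear interpolation of the weights at its ends.
\item $f\ge f_{T'}^\omega$ for every triangulation $T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because concavity is a local property. An arc which is not an edge of $T$ crosses finitely many edges, and each of its ends stays in one triangle. Develop it, with vertex vectors $c,c'$. Then $f$ extends to a concave piecewise linear function on the cone spanned by $c$ and $c'$, whose values at $c$ and $c'$ are the weights. This gives (b). A truncated triangle of $T'$ is the convex hull of its three truncated edges, so (c) follows from (a) and (b).
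\end{proof}

\begin{lemma}\label{lem:necessary}
If a weighted Delaunay triangulation $T$ exists, then $\omega$ is admissible.
\end{lemma}

\begin{proof}
Near a cone-point $v$ write $f_T^\omega=\omega_v\cosh r+s(\varphi)\sinh r$. By Lemma~\ref{lem:concave}(b), the slope of an arc is at most the value of $s$ in its direction. Given a tripod, choose a triangle corner containing the middle direction $\varphi$, and write its linear form as $\omega_v\cosh r+s_0\sinh r$. Then $s(\varphi)=s_0(\varphi)$. Small sectors of angle $<\pi$ are convex, so Lemma~\ref{lem:concave}(a) gives $s\le s_0$ on $(\varphi-\pi,\varphi+\pi)$. Now \eqref{eq:tripod} follows from \eqref{eq:sinusoid} for $s_0$.
\end{proof}

\begin{lemma}\label{lem:flippable}
If $\omega$ is admissible, then every violating edge can be flipped.
\end{lemma}

\begin{proof}
Develop the triangles on both sides of the edge as in section~\ref{sec:ld}. Suppose the quadrilateral has an angle $\ge\pi$ at an end of the edge. Then this end is a cone-point, and the three edges there form a tripod. By Lemma~\ref{lem:slope} the edge is not violating, a contradiction. Hence $\lambda_0,\lambda_2>0$.

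It remains to exclude that the two triangles coincide in $\Sigma$. In that case one end $v$ of the edge, say $c_0$, has degree one. The holonomy $\gamma$ about $v$ fixes $c_0$ and satisfies $\gamma c_1=c_2$, $\gamma c_2=c_3$. In particular $\omega_1=\omega_2=\omega_3$.

If $v$ is a cusp or a flare, then $\gamma$ acts on $\R^{2,1}/\R c_0$ with determinant $1$ and trace $\ge2$. By the Cayley--Hamilton theorem, \eqref{eq:relation} holds with $\lambda_1=\lambda_3=1$ and $\lambda_2\ge2$. So \eqref{eq:ld} is negative.

If $v$ is a cone-point, then $\theta_v<\pi$, and some multiple $j\theta_v$ lies in $[\pi/2,\pi)$. Three copies of the edge form a tripod with $\alpha=\beta=j\theta_v$, so its slope $\sigma$ is $\le0$. The expression in Lemma~\ref{lem:slope} is then $2\sin\theta_v(1-\cos\theta_v)\sigma\le0$. In both cases the edge is not violating.
\end{proof}

We call $D(\omega)$ the \emph{weighted Delaunay tessellation}. Its faces degenerate precisely on the boundary of $\adm$.

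\begin{proposition}[non-degenerate tessellations]\label{prop:interior}
For $\omega\in\adm$ the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\omega\in\interior\adm$.
\item All inequalities \eqref{eq:tripod} are strict at $\omega$.
\item $D(\omega)$ is the edge set of a tessellation by strictly convex polygons.
\end{enumerate}
\end{proposition}

\begin{proof}
The left side of \eqref{eq:tripod} is a non-zero linear form, because it is negative on $\prp$. So (a) implies (b).

Assume (b), and let $T$ be a weighted Delaunay triangulation. Suppose that consecutive edges at a cone-point have directions $\varphi_0<\dots<\varphi_j$, that the inner ones are flat, and that $\varphi_j-\varphi_0\ge\pi$ with $j$ minimal. Then $\varphi_0,\varphi_{j-1},\varphi_j$ define a tripod, and \eqref{eq:sinusoid} gives equality in \eqref{eq:tripod}. So this does not happen.

Now start from one triangle and keep developing across flat edges. This gives a tree of triangles. By the previous paragraph, every finite subtree forms a strictly convex polygon. On all of them $f^\omega$ is given by one linear form $L$. If the tree were infinite, some point of $\So$ inside a triangle would have copies $x_0,x_1,\dots$ with $d_i:=\dist(x_0,x_i)\to\infty$. The midpoint of $x_0$ and $x_i$ lies in a truncated triangle of the tree, and there $L$ equals $L(x_0)/\cosh(d_i/2)$. This contradicts the positive lower bound of $f^\omega$. So the tree is finite, which proves (c).

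Assume (c). There are finitely many triangulations refining $D(\omega)$, and in each the edges of $D(\omega)$ remain strict for all $\omega'$ near $\omega$. For such $\omega'$, triangulate each face so that its diagonals are locally Delaunay, using the upper convex hull of its lifted vertices. The result is a weighted Delaunay triangulation, so $\omega'\in\adm$.
\end{proof}

\subsection{When the proper decorations are optimal}
We call the proper decorations \emph{optimal} if $\prp=\interior\adm$. Consider the pairs $(v,w)$ in which $v$ is a cone-point and $w\ne v$ is joined to $v$ by an arc. Let $\ell_{vw}$ be the least length of such an arc. Then $\prp$ is cut out of $\R_{>0}^V$ by the inequalities
\begin{equation}\label{eq:proper}
  \omega_w<\tau_{\epsilon_w}(\ell_{vw})\,\omega_v ,
\end{equation}
whose hyperplanes are distinct. Call $(v,w)$ \emph{essential} if it defines a facet. This means that some positive $\omega$ gives equality in \eqref{eq:proper} for this pair and satisfies all the other inequalities strictly. The essential pairs suffice to define $\prp$.

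Let $\Theta_{vw}\subset\R$ be the $\theta_v$-periodic set of directions of the shortest arcs from $v$ to $w$. Call $(v,w)$ \emph{balanced} if $\Theta_{vw}$ contains two numbers at distance $\pi$, or the three directions of a tripod.

\begin{theorem}[optimality of proper decorations]\label{thm:optimal}
The proper decorations are optimal if and only if every essential pair is balanced. In particular:
\begin{enumerate}[label=(\roman*)]
\item They are optimal if all cone-angles are $\le\pi$.
\item They are not optimal if $n\ge2$ and some cone-point $v$ with $\theta_v>\pi$ has at most one shortest arc to each other vertex.
\end{enumerate}
\end{theorem}

\begin{proof}
If $(v,w)$ is balanced, then \eqref{eq:tripod} shows that the common slope of its shortest arcs is $\le0$ on $\adm$. Here two directions at distance $\pi$ are completed to a tripod by an edge of any triangulation lying between them, whose coefficient is zero. So if all essential pairs are balanced, then $\interior\adm\subset\prp$. The reverse inclusion always holds.

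Let $(v,w)$ be essential and not balanced, and take $\omega$ as in the definition of an essential pair. The shortest arcs from $v$ to $w$ have slope $0$, and all other slopes are negative. Thus $\omega\in\adm$. Equality in \eqref{eq:tripod} would make the pair balanced. By Proposition~\ref{prop:interior}, $\omega\in\interior\adm\setminus\prp$.

If $\theta_v\le\pi$, then either $\theta_v=\pi$ or a multiple of $\theta_v$ lies in $[\pi/2,\pi)$. So every pair $(v,w)$ is balanced by periodicity, which gives (i). In (ii) each $\Theta_{vw}$ is an arithmetic progression with difference $>\pi$, so no pair $(v,w)$ is balanced. One of these pairs is essential: decreasing $\omega_v$ eventually leads out of $\prp$, and only pairs with first entry $v$ can be responsible.
\end{proof}

\begin{example}\label{ex:counter}
Identify opposite sides of a compact regular $(4k+2)$-gon with angles $\alpha$. The surface has genus $k$ and two cone-points of angle $(2k+1)\alpha$. This angle takes every value in $(0,2k\pi)$. The rotation of order $2k+1$ is an isometry which fixes both cone-points and permutes the corners at each of them transitively. So $\Theta_{vw}$ is invariant under translation by $\alpha<\pi$, and both pairs are balanced. Hence the proper decorations are optimal, although the cone-angles can be arbitrarily large. This disproves the ``only if'' part of the conjecture in \cite[\S1.3]{Lutz}.
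\end{example}

\section{The configuration space and the number of tessellations}\label{sec:config}
Tessellations are counted as sets of arcs in $\Sigma$. Recall that $\prp=\adm=\R^V_{>0}$ if there are no cone-points.

\begin{theorem}[number of weighted Delaunay tessellations]\label{thm:count}
Let $\Sigma$ be a hyperbolic surface of finite type with genus $g$ and $n$ vertices, and let $N=2g-2+n$.
\begin{enumerate}[label=(\roman*)]
\item On $\adm$ the map $\omega\mapsto D(\omega)$ takes at most $(8N)^{9N}$ values.
\item On $\prp$ it takes at most $(10^6n^3N^2)^{n-1}$ values.
\item If $g\ge2n-2\ge2$, there is a surface of genus $g$ whose $n$ vertices are cusps and on which it takes at least $(\lfloor g/(2n-2)\rfloor^2+1)^{n-1}$ values.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Fix $\omega_0\in\prp$ and a triangulation $T_0$ refining $D(\omega_0)$. By Proposition~\ref{prop:crossing}, the edges of $D(\omega_0)$ cut an edge of $D(\omega)$ into at most $3N(12N+32)+1\le133N^2$ segments. Each lies in a convex face of $D(\omega_0)$ and crosses a given diagonal at most once. So $D(\omega)$ crosses each edge of $T_0$ at most $399N^3$ times.

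Record these numbers, writing $-1$ for the edges of $T_0$ which belong to $D(\omega)$. As usual for normal coordinates, they determine $D(\omega)$. Indeed, let the sides of a triangle be crossed $p\ge q\ge r$ times. Then $\max(0,p-q-r)$ segments join the first side to the opposite corner. All other segments join two sides, so their numbers are determined as well. Since the segments are disjoint, there is only one way to connect them across the edges. Finally, an arc is determined by the strip of triangles it crosses. This leaves at most $(399N^3+2)^{3N}\le(8N)^{9N}$ possibilities.

(ii) Since $D(\omega)$ is invariant under scaling, we may assume $d:=n-1\ge1$ and $\sum\omega_v=1$. By Lemmas~\ref{lem:signs} and~\ref{lem:walls}, $D(\omega)$ depends only on the face containing $\omega$ in an arrangement of at most $H=4\cdot10^4n^4N^2$ hyperplanes. The maximal number $F(H,d)$ of faces of all dimensions in such an arrangement satisfies $F(H,d)\le F(H-1,d)+2F(H-1,d-1)$. Hence
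\[
  F(H,d)\le\sum_{k\le d}2^k\binom Hk\le\Bigl(\frac{2\mathrm{e}H}{d}\Bigr)^d\le(10^6n^3N^2)^d .
\]

(iii) This is Proposition~\ref{prop:lower}.
\end{proof}

The next argument is modelled on \cite{GKZ} and \cite[\S6]{JLS}.

\begin{corollary}[secondary polytope]\label{cor:fan}
The set $\adm$ is the intersection of $\R^V_{>0}$ with a closed convex polyhedral cone. There are triangulations $T_1,\dots,T_r$ and linear forms $\Phi_1,\dots,\Phi_r$ such that, for $\omega\in\adm$, the triangulation $T_i$ is weighted Delaunay if and only if $\Phi_i(\omega)=\max_j\Phi_j(\omega)$. Thus $\adm$ is subdivided by the normal fan of $\conv\{\Phi_1,\dots,\Phi_r\}$.
\end{corollary}

\begin{proof}
Let the $T_i$ be the finitely many triangulations which refine some $D(\omega)$ with $\omega\in\interior\adm$. By \eqref{eq:ld}, each is weighted Delaunay exactly on the positive part of a closed polyhedral cone. These sets lie in the convex set $\adm$ and cover its interior, so their union is $\adm$. This gives the first claim.

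Let $X\subset\So$ be a finite set containing an interior point of every triangle of every $T_i$. Put $\Phi_i(\omega)=\sum_{x\in X}f^\omega_{T_i}(x)$. On a truncated triangle of $T_i$ the function $f^\omega-f_{T_i}^\omega$ is concave and non-negative. If it vanishes at an interior point, it vanishes identically. So $\Phi_i(\omega)$ is maximal if and only if $f_{T_i}^\omega=f^\omega$.
\end{proof}

\subsection{Crossings of Delaunay edges}

\begin{proposition}[crossing bound]\label{prop:crossing}
Let $\omega,\omega'\in\adm$. Distinct edges $e\in D(\omega)$ and $e'\in D(\omega')$ cross at most $12N+32$ times.
\end{proposition}

\begin{proof}
Write $f=f^\omega$, $f'=f^{\omega'}$ and $\rho=f'/f$. Suppose there are more than $4(3N+8)$ crossings.

\emph{Step 1: many crossings occur in the same order on both edges.}
Develop $e$. Since $f$ is linear on $e$, the vectors $x/f(x)$ run along an affine line, and $\rho(x)$ is the value of the homogeneous extension of $f'$ at $x/f(x)$. So $\rho$ is a concave function of an affine parameter. It has a kink at each crossing with $e'$, because $e'$ is strict. Hence the crossings split into an initial and a final run along $e$, on each of which $\rho$ is strictly monotone. The same holds along $e'$, by the same argument for $1/\rho$.

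Some run of $e$ and some run of $e'$ have $k>3N+8$ crossings in common. Number them $y_1,\dots,y_k$ by increasing $\rho$. Let $a\subset e$ and $a'\subset e'$ be the oriented segments from $y_1$ to $y_k$. They meet exactly in the $y_i$, and both pass through them in this order.

\emph{Step 2: a quadrilateral.}
The graph $a\cup a'$ has $k$ vertices, $2k-2$ edges and $4k-4$ corners. Let $R$ run through the components of its complement in $\So$, and let $\kappa(R)$ be the number of corners of $R$. Then
\[
  \sum_R\Bigl(\frac{\kappa(R)}4-\chi(R)\Bigr)=(k-1)-(-N+k-2)=N+1 .
\]
The sides of $R$ lie alternately in $a$ and $a'$, so $\kappa(R)$ is even. By the Gauss--Bonnet theorem no $R$ is a disc with two corners. A disc with four corners contributes $0$ to the sum, and any other $R$ contributes at least $\kappa(R)/12$. So the other regions have at most $12(N+1)$ corners in total. The four-cornered discs with a corner at $y_1$ or $y_k$ have at most $16$ corners in total. As $4k-4>12(N+1)+16$, some four-cornered disc has no corner at $y_1$ or $y_k$. Its angles are $<\pi$, so it develops onto a convex quadrilateral $Q\subset\HH$.

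Traverse $\partial Q$ with $Q$ on the left. The index of the corner changes by $\pm1$ along each side. The sequence $i,i+1,i,i+1$ is impossible, because it would use the same side of an edge twice. So the sequence is $i,i+1,i,i-1$. Thus two opposite corners $x,\tilde x$ of $Q$ lie over the same point $y_i$. Moreover, one of the two sides in $a$ is traversed forwards and the other backwards.

\emph{Step 3: the contradiction.}
The charts of $\Sigma$ about $y_i$ given by $x$ and $\tilde x$ differ by some $\gamma\in\SO^+(2,1)$ with $\gamma x=\tilde x$. Let $E$ be the oriented line through $x$ onto which $a$ develops. The two sides of $Q$ in $a$ lie on $E$ and $\gamma E$. By Step~2, the interior of $Q$ lies to the left of one of these oriented lines and to the right of the other. Therefore $\gamma$ fixes no interior point of $Q$.

Near $x$ we have $f=\min(L_+,L_-)$, with distinct linear forms that agree on $E$. Put $L=(L_++L_-)/2$. By concavity, $L=f$ on $Q\cap E$ and $L>f$ on the rest of $Q$. In the same way $L\circ\gamma^{-1}=f$ on $Q\cap\gamma E$, and $L\circ\gamma^{-1}>f$ on the rest of $Q$. So the linear form $h=L-L\circ\gamma^{-1}$ is negative on one of the sides in $a$ and positive on the other. Using $f'$ and $e'$ we obtain a form $h'=L'-L'\circ\gamma^{-1}$, with the same $\gamma$, which has opposite signs on the two sides in $a'$.

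The zero set of $h$ in $Q$ is a segment joining the two sides in $a'$, and $h'$ changes sign along it. Hence $\ker h\cap\ker h'$ is one-dimensional and is spanned by an interior point of $Q$. But every element of $\SO^+(2,1)$ fixes a non-zero vector, and both $h$ and $h'$ vanish on the vectors fixed by $\gamma$. So $\gamma$ fixes an interior point of $Q$, a contradiction.
\end{proof}

\subsection{Walls between proper decorations}\label{sec:walls}
Let $\omega$ be proper. An \emph{$\omega$-leg} at $x\in\So$ is a shortest path from $x$ to a vertex $v$ which minimises $\tau_{\epsilon_v}(\dist(x,v))/\omega_v$. At a cusp the path is continued to infinity. We use the following form of the Voronoi--Delaunay duality. It is contained in \cite[Theorems~3.9 and~3.12, Lemmas~3.10 and~3.11]{Lutz} and the constructions given there; compare also \cite{Zhu}.
\begin{enumerate}[label=(V\arabic*)]
\item Legs have no cone-points in their interior. The points with at least three legs (\emph{Voronoi vertices}) and the open geodesic segments of points with exactly two legs (\emph{Voronoi edges}) form a finite graph dual to $D(\omega)$. Every other point of $\So$ lies on exactly one leg of one point of this graph, and its own leg is the remaining part.
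\item Develop the legs at a Voronoi vertex $p$ from one chart about $p$. The vertex vectors at their ends are those of the face of $D(\omega)$ dual to $p$.
\end{enumerate}

A \emph{quadruple} of $\omega$ consists of four distinct legs at a Voronoi vertex which are consecutive in counter-clockwise order. Its \emph{label} is the list $(v_1,\dots,v_4)$ of their ends. By (V2) and Proposition~\ref{prop:interior}, any three of their vertex vectors are independent. So there is a relation $\sum\lambda_ic_i=0$, unique up to scale. The \emph{form} of the quadruple is $\eta\mapsto\sum\lambda_i\eta_{v_i}$ on $\R^V$. It vanishes at $\eta$ if and only if the four weights are the values of one linear function. Let $\mathcal H$ be the set of kernels of the non-zero forms of all quadruples of all proper weights.

\begin{lemma}\label{lem:signs}
If $\omega,\omega'\in\prp$ lie in the same face of the arrangement $\mathcal H$, then $D(\omega)=D(\omega')$.
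\end{lemma}

\begin{proof}
The segment from $\omega$ to $\omega'$ lies in $\prp$ and in this face. Let $\eta$ be a point on it. The forms of the quadruples of $\eta$ vanish at $\eta$, hence on the whole segment. Consecutive quadruples share three independent vectors. So for all points of the segment, the weights on each face of $D(\eta)$ are the values of one linear function. Thus, in a triangulation refining $D(\eta)$, the added diagonals stay flat along the segment. The edges of $D(\eta)$ stay strict near $\eta$. So $D$ is locally constant on the segment.
\end{proof}

\begin{lemma}\label{lem:walls}
The set $\mathcal H$ has at most $4\cdot10^4\,n^4N^2$ elements.
\end{lemma}

\begin{proof}
Fix a label $(v_1,\dots,v_4)$ and a finite non-empty set $\Omega\subset\prp$. It suffices to show that the quadruples of weights in $\Omega$ with this label have at most $4\cdot10^4N^2$ forms, up to scale.

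\emph{Step 1: four Voronoi decompositions contain all the legs.}
For $i=1,\dots,4$ define
\[
  \omega^i_w=\min_{\omega\in\Omega}\,\omega_w/\omega_{v_i}\qquad(w\in V).
\]
The inequalities \eqref{eq:proper} are preserved by scaling and by finite coordinatewise minima, so $\omega^i$ is proper. Passing from $\omega/\omega_{v_i}$ to $\omega^i$ keeps the weight of $v_i$ and raises no other weight. Hence, for $\omega\in\Omega$, every $\omega$-leg ending at $v_i$ is an $\omega^i$-leg.

Call the $\omega^i$-legs at the Voronoi vertices of $\omega^i$ the \emph{$i$-spokes}. They correspond to the corners of $D(\omega^i)$, so there are at most $6N$ of them. By (V1), they cut $\So$ into open discs, the \emph{$i$-kites}. Each kite is swept out by the two legs of a point moving along one Voronoi edge. In a development of a kite, every $\omega^i$-leg starting in it ends at one of two fixed vertex vectors. At an interior point of an $i$-spoke, the only $\omega^i$-leg is the rest of the spoke.

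\emph{Step 2: the overlay is small.}
The four families contain $m\le24N$ spokes. Two spokes meet in $\So$ in a connected set, if at all. Indeed, every subsegment of a spoke is a shortest path. Suppose two spokes joined the same two points by different segments. Exchanging the segments would give a shortest path with a corner at a smooth point, because a spoke continues beyond each of its points.

Call the starting points and the transversal crossing points of spokes \emph{nodes}. Each spoke contains at most $m$ nodes, namely its own starting point and at most one for each other spoke. So there are at most $m^2$ nodes. They cut the spokes into at most $m^2$ open segments. The complement of the spokes has at most $2m^2$ components, since each borders on a segment. This partitions $\So$ into at most $4m^2\le2304N^2$ path-connected \emph{pieces}. A piece is either a Voronoi vertex of some $\omega^i$, or it lies, for every $i$, in one $i$-kite or in the interior of one $i$-spoke.

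\emph{Step 3: counting the forms.}
Consider a piece of the second kind, and fix a chart at one of its points. For each $i$ extend the chart to a development of the kite or spoke containing the piece. The four developments agree near every point of the piece, by continuation along a path in the piece. By Step~1, the $i$-th vertex vector of a quadruple based in the piece is one of at most two fixed vectors. So these quadruples have at most $16$ forms.

Now consider the quadruples based at a Voronoi vertex $p$ of $\omega^i$. The $i$-th leg is an $i$-spoke, and it determines $p$. It also determines the other three legs. Indeed, if one shortest path from $p$ to $v_j$ is an $\omega$-leg, then all of them are. So the leg following the $i$-th one is the next shortest path to $v_{i+1}$ in counter-clockwise order, and so on in both directions. This gives at most $6N$ quadruples for each $i$.

In total there are at most $16\cdot2304N^2+24N\le4\cdot10^4N^2$ forms.
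\end{proof}

\subsection{Surfaces with many tessellations}
Heights at the vertices of a convex Euclidean polygon induce a subdivision, by projecting the upper convex hull of the lifted vertices \cite{DRS}. We first find many such subdivisions and then transfer them to a surface.

\begin{proposition}[lower bound]\label{prop:lower}
Let $n\ge2$ and $m=\lfloor g/(2n-2)\rfloor\ge1$. There is a complete hyperbolic surface of finite area, with genus $g$ and $n$ cusps, on which at least $(m^2+1)^{n-1}$ different triangulations are of the form $D(\omega)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the gluing.}
Write $g=k_1+\dots+k_{n-1}$ with $k_i\ge2m$, and put $M=\sum(4k_i+2)=4g+2n-2$. Let $P$ be the regular $M$-gon with vertices $z_j$ on the unit circle. Divide its boundary into consecutive blocks of $4k_i+2$ sides. In the $i$-th block glue the $j$-th side to the $(j+2k_i+1)$-st, reversing the direction, for $j=1,\dots,2k_i+1$.

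The vertices of a block then fall alternately into two classes. The class containing the ends of the block is common to all blocks, and we give it colour $0$. The other class gets colour $i$. The closed surface has $n$ vertices and Euler characteristic $n-M/2+1=2-2g$. Write $v(j)$ for the colour of $z_j$. We shall use the heights $b_j+t_{v(j)}$, where $b$ is fixed, $t_0=0$, and $t_1,\dots,t_{n-1}$ vary.

\emph{Step 2: one block.}
Let $R_i$ consist of the first $4m+2$ inner vertices of the $i$-th block. For this step, rotate and renumber so that they are
\[
  z_j=\bigl(\cos(2\pi j/M),\,\sin(2\pi j/M)\bigr),\qquad -2m-1\le j\le2m .
\]
Odd indices have colour $i$. With $q=(0,1)$, put $b_j=0$ for even $j$ and $b_j=-q\cdot z_j$ for odd $j$.

Let $j\in\{1,3,\dots,2m-1\}$ and $l\in\{-2,-4,\dots,-2m\}$. Since $M>8m$, the vector $z_j$ points into the first quadrant and $z_l$ into the fourth. So the rays $\R_{>0}z_j$ and $q+\R_{>0}z_l$ cross at a point $y$. Add the linear function $z\mapsto y\cdot z$ to the heights. Among the even vertices of $R_i$, the maximum is then attained exactly at $z_{j\pm1}$. Among the odd ones it is attained exactly at $z_{l\pm1}$. The two maxima agree for one value $t_i=t^{jl}$. For this value the subdivision of $\conv R_i$ has a quadrilateral face with these four vertices.

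The chords $z_{j-1}z_{j+1}$ and $z_{l-1}z_{l+1}$ are not parallel, so this persists under small changes of $b$. The number $t^{jl}$ is a linear function of $b$ which involves exactly the four vertices of the quadrilateral. After a small generic change of $b$, the $m^2$ numbers $t^{jl}$ are therefore distinct, and all but finitely many $t_i$ give a triangulation of $\conv R_i$. Choose one such $t_i$ in each of the $m^2+1$ intervals complementary to the $t^{jl}$. These values give different triangulations, because the set of $t_i$ inducing a given triangulation is an interval.

\emph{Step 3: all blocks.}
The sets $R_i$ are disjoint. Define $b$ on each of them as in Step~2, and put $b=0$ elsewhere. Let $S$ be the set of the $(m^2+1)^{n-1}$ vectors $t$ formed from the chosen values.

Let $\psi_i$ be an affine function which vanishes at the two ends of $R_i$ and is negative at its other points. Add a large multiple of the concave function $\sum_i\min(0,\psi_i)$ to $b$. Then for all $t\in S$ the subdivision of $P$ contains the chords cutting off the polygons $\conv R_i$. Inside these polygons nothing changes, since the added function is affine there. After another small generic change of $b$, the vectors $t\in S$ induce pairwise different triangulations $T_t$ of $P$.

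\emph{Step 4: the surface.}
For small $\delta>0$ put $h_j=1+\delta b_j$. Choose points $z_j^\delta$ on the unit circle such that $|z^\delta_j-z^\delta_{j+1}|=\lambda\sqrt{h_jh_{j+1}}$ for all $j$. Here $\lambda$ is chosen so that the corresponding arcs add up to $2\pi$, and we may arrange that $z_j^\delta\to z_j$ as $\delta\to0$.

The light-like vectors $c_j=(1,z_j^\delta)/h_j$ span an ideal polygon with $-\ip{c_j}{c_{j+1}}=\lambda^2/2$ for all $j$. So its sides can be glued as in Step~1 by isometries which match the vertex vectors. The horocycles close up, and we obtain a complete surface $\Sigma_\delta$ of genus $g$ with $n$ cusps. The $T_t$ become different triangulations of $\Sigma_\delta$.

For $t\in S$ take $\omega_v=1+\delta t_v$. A linear form has the value $\omega_{v(j)}$ at $c_j$ if and only if its value at $(1,z_j^\delta)$ is
\[
  h_j\omega_{v(j)}=1+\delta\,(b_j+t_{v(j)})+O(\delta^2).
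\]
So the diagonals of $T_t$ are strict for small $\delta>0$.

It remains to check the sides of the polygon. At $\delta=0$ every triangle has the form $L=-\ip{o}{\cdot\,}$, where $o=(1,0,0)$. The polygon developed across a side is the mirror image of the original one. Let $\nu$ be the unit normal of this side, and let $c'=c-2\ip{c}{\nu}\nu$ be the mirror image of a vertex $c$ not on it. Then $L(c')=1+2\ip{c}{\nu}\ip{o}{\nu}>1$, because $c$ and $o$ lie on the same side. So the sides are strict at $\delta=0$, and by continuity for small $\delta$. As $S$ is finite, one $\delta>0$ gives $D(\omega)=T_t$ for all $t\in S$.
\end{proof}

\end{document}
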